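\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathscr C}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Bismut Formulae for Functional SPDEs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a linearized form of Girsanov's theorem, a short proof is given of the derivative formulae of Bao, Wang and Yuan for semi-linear functional SPDEs. One argument covers both additive and multiplicative noise. It needs no Malliavin calculus and no integrability estimate for Girsanov densities. The gradient estimate for the segment semigroup follows from the same computation.
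\end{abstract}

\section{Introduction}

A Bismut formula \cite{B,EL} writes the derivative of a Markov semigroup as an expectation in which the test function is not differentiated. For functional SPDEs such formulae are due to Bao, Wang and Yuan \cite{BWY}. They construct the derivative of the solution in the initial segment and its Malliavin derivative, identify the difference with the solution of a damped linear equation, and integrate by parts on Wiener space. The later extension to distribution-path dependent SDEs in \cite{BRW} also rests on Malliavin calculus.

The other established method is coupling by change of measure \cite{ATW,WX}, summarized in \cite[\S2.1]{W14}. There two solutions are forced to meet, and the resulting Girsanov density is differentiated in $L^1$. For functional SDEs with additive noise this was done in \cite{BWY0}, using entropy bounds for the density and its difference quotients. For multiplicative noise in finite dimensions, Kulik and Scheutzow \cite{KS} combined Girsanov's theorem with a linearized equation having constant damping. Their noise coefficient may depend on the past, and their formula retains a term with the derivative of the test function. Their method is the closest to the one used here.

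The purpose of this note is to prove the two main theorems of \cite{BWY} with less machinery. We let the two solutions meet only up to an error $o(\ep)$, so that the control can be taken linear in $\ep$ and independent of the perturbed solution. We then replace the Girsanov density $\e^{M-\la M\ra/2}$ by $1+M$. By the inequality $\e^x\ge1+x$, this costs at most $\E\la M\ra$, which is of order $\ep^2$.

Throughout, $H$ is a real separable Hilbert space, and $W$ is a cylindrical Wiener process on $H$, defined on a filtered probability space with the usual conditions. We write $\LL(H)$ and $\LL_{HS}(H)$ for the bounded and the Hilbert--Schmidt operators. Given a delay $\tau>0$, put $\CC=C([-\tau,0];H)$ with the supremum norm $\|\cdot\|_\infty$. The segments of a path $h$ are $h_t=h(t+\cdot)\in\CC$. The equation under study is
\begin{equation}\label{X}
\dd X(t)=\{AX(t)+F(X_t)\}\dd t+\sigma(X(t))\dd W(t),\qquad X_0=\xi\in\CC,
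\end{equation}
where, for some constant $L$:
\begin{enumerate}
\item[(A1)] $A$ is the generator of a $C_0$-semigroup of contractions $\e^{tA}$ on $H$.
\item[(A2)] $F:\CC\to H$ is G\^ateaux differentiable, with $\|\nabla_\eta F(\xi)\|\le L\|\eta\|_\infty$.
\item[(A3)] $\sigma:H\to\LL(H)$ has invertible values, and $\sigma-\sigma(0)$ is a G\^ateaux differentiable map into $\LL_{HS}(H)$, with $\|\nabla_y\sigma(x)\|_{HS}\le L\|y\|$.
\item[(A4)] There is $\alpha\in(0,\frac12)$ with $\int_0^ts^{-2\alpha}\|\e^{sA}\sigma(0)\|_{HS}^2\dd s<\infty$ for every $t>0$.
\end{enumerate}
In particular, $F$ and $\sigma-\sigma(0)$ are $L$-Lipschitz. The assumptions of \cite{BWY} imply these. There the derivatives are Fr\'echet derivatives, uniformly continuous on bounded sets, so that $\sigma(x)-\sigma(0)=\int_0^1\nabla_x\sigma(sx)\dd s\in\LL_{HS}(H)$.

A solution always means a continuous adapted mild solution. Equation \eqref{X} has exactly one, denoted $X^\xi$ (see the Appendix), and we set $P_tf(\xi)=\E f(X^\xi_t)$. For $T>\tau$ we abbreviate $S:=T-\tau$.

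\begin{thm}[Additive Noise]\label{T1}
Suppose that {\rm(A1)--(A4)} hold and $\sigma$ is constant. Let $T>\tau$, and let $u:[0,\infty)\to\mathbb R$ be Lipschitz with $u(0)=1$ and $u=0$ on $[S,\infty)$. Given $\xi,\eta\in\CC$, put $\Upsilon_0=\eta$ and $\Upsilon(t)=u(t)\e^{tA}\eta(0)$ for $t>0$. Then, for every bounded Lipschitz $f:\CC\to\mathbb R$,
\begin{equation}\label{add}
\nabla_\eta P_Tf(\xi)=\E\bigg[f(X_T^\xi)\int_0^T\big\la\sigma^{-1}\{\nabla_{\Upsilon_t}F(X^\xi_t)-u'(t)\e^{tA}\eta(0)\},\dd W(t)\big\ra\bigg].
\end{equation}
\end{thm}

\begin{thm}[Multiplicative Noise]\label{T2}
Suppose that {\rm(A1)--(A4)} hold. Let $T>\tau$, and let $u\in C^1([0,S])$ be positive on $[0,S)$, with $u(S)=0$ and $u'(S)>-2$. Fix $\xi,\eta\in\CC$.
\begin{enumerate}
\item[$(1)$] There is exactly one solution on $[0,\infty)$ of
\begin{equation}\label{Z}
\begin{split}
\dd Z(t)={}&\Big\{AZ(t)+\Big(\nabla_{Z_t}F(X^\xi_t)-\frac{Z(t)}{u(t)}\Big)1_{[0,S)}(t)\Big\}\dd t\\
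&+\nabla_{Z(t)}\sigma(X^\xi(t))\dd W(t),\qquad Z_0=\eta,
\end{split}
\end{equation}
and it vanishes on $[S,\infty)$.
\item[$(2)$] Suppose also that, for some $c,q>0$,
\begin{equation}\label{growth}
\|\sigma^{-1}(x)\|\le c(1+\|x\|^q),\qquad x\in H.
\end{equation}
Then, for every bounded Lipschitz $f:\CC\to\mathbb R$,
\begin{equation}\label{mult}
\begin{split}
\nabla_\eta P_Tf(\xi)=\E\bigg[f(X^\xi_T)\int_0^T\Big\la&\sigma^{-1}(X^\xi(t))\Big\{\frac{Z(t)}{u(t)}1_{[0,S)}(t)\\
&+\nabla_{Z_t}F(X^\xi_t)1_{[S,T]}(t)\Big\},\dd W(t)\Big\ra\bigg].
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{BWY}. Indeed, every $f\in C_b^1(\CC)$ is bounded and Lipschitz, and the function $u$ in \cite{BWY} belongs to $C^1([0,\infty))$ and vanishes on $[S,\infty)$, so that $u'(S)=0$. The further condition imposed there, that $\theta_p:=\inf_{[0,S]}\{p+(p-1)u'\}>0$ for some $p>1$, is not needed. The example $u(t)=(S-t)^+$ of \cite{BWY}, which has a corner at $S$, is covered as well; see Remark 2.1 for other corners.

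The choices of $\Upsilon$ and $Z$ are those of \cite{BWY}. Singular damping by $1/u$, and the use of a squared distance divided by $u$ to control it, go back to \cite{W11,WY}. Section 2 proves the two theorems and Section 3 deduces the gradient estimate. The Appendix states the textbook tools and includes the fixed point argument for well-posedness. No result of \cite{BWY} is assumed.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Fix $T>\tau$ and $\xi,\eta\in\CC$, and write $X=X^\xi$. For $r\ge2$, let $\HH_r$ be the Banach space of continuous adapted processes with
$$\|Y\|_r:=\Big(\E\sup_{t\in[-\tau,T]}\|Y(t)\|^r\Big)^{1/r}<\infty .$$
By a \emph{control} we mean a progressively measurable $H$-valued process $g$ such that $\int_0^T\|g(t)\|^2\dd t$ has finite moments of all orders. For a control $g$ and $\zeta\in\CC$, consider
\begin{align}
\dd Y(t)&=\{AY(t)+F(Y_t)-g(t)\}\dd t+\sigma(Y(t))\dd W(t),\label{Y}\\
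\dd Z(t)&=\{AZ(t)+\nabla_{Z_t}F(X_t)-g(t)\}\dd t+\nabla_{Z(t)}\sigma(X(t))\dd W(t),\label{lin}
\end{align}
with $Y_0=\zeta$ and $Z_0=\eta$. By Theorem \ref{TA}, each has a unique solution, which lies in every $\HH_r$.

The plan is to show that any control which steers \eqref{lin} to $Z_T=0$ gives a Bismut formula, and then to exhibit such a control for each theorem. We start with the linearized Girsanov theorem.

\begin{lem}\label{L1}
Assume \eqref{growth}. Let $Y$ solve \eqref{Y}, and let $M$ be the square integrable martingale $M(t)=\int_0^t\la\sigma^{-1}(Y(s))g(s),\dd W(s)\ra$. Then, for bounded measurable $f$,
$$\big|P_Tf(\zeta)-\E[f(Y_T)(1+M(T))]\big|\le\|f\|_\infty\,\E\la M\ra(T).$$
\end{lem}

\begin{proof}
Suppose first that $\la M\ra(T)$ is bounded, and let $R=\e^{M(T)-\la M\ra(T)/2}$. By Girsanov's theorem, under the probability $R\PP$ the process $Y$ solves \eqref{X} with initial segment $\zeta$ and a new Wiener process. Hence $P_Tf(\zeta)=\E[Rf(Y_T)]$. The random variable $D=R-1-M(T)$ has mean zero, and $D\ge-\frac12\la M\ra(T)$ because $\e^x\ge1+x$. Therefore
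$$\E|D|=2\E D^-\le\E\la M\ra(T),$$
which gives the claim.

In general, apply this to $g1_{[0,\rho_n]}$, where $\rho_n=T\wedge\inf\{t:\la M\ra(t)\ge n\}$. The corresponding solution agrees with $Y$ up to time $\rho_n$, so its martingale is $M(\cdot\wedge\rho_n)$. Almost surely $\rho_n=T$ for large $n$, and $M(\rho_n)\to M(T)$ in $L^2$. So the inequality passes to the limit.
\end{proof}

\begin{lem}\label{L2}
Assume \eqref{growth}. Let $g$ be a control for which the solution of \eqref{lin} satisfies $Z_T=0$. Then, for bounded Lipschitz $f$, the derivative $\nabla_\eta P_Tf(\xi)$ exists and
$$\nabla_\eta P_Tf(\xi)=\E\bigg[f(X_T)\int_0^T\la\sigma^{-1}(X(t))g(t),\dd W(t)\ra\bigg].$$
\end{lem}

\begin{proof}
For $|\ep|\le1$, let $X^\ep$ solve \eqref{Y} with initial segment $\xi+\ep\eta$ and control $\ep g$. The process $X+\ep Z$ has the same initial segment, and solves the same equation with the extra term $-\ep\{a^\ep(t)\dd t+B^\ep(t)\dd W(t)\}$, where
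\begin{align*}
a^\ep(t)&=\ep^{-1}\{F(X_t+\ep Z_t)-F(X_t)\}-\nabla_{Z_t}F(X_t),\\
B^\ep(t)&=\ep^{-1}\{\sigma(X(t)+\ep Z(t))-\sigma(X(t))\}-\nabla_{Z(t)}\sigma(X(t)).
\end{align*}
By (A2) and (A3), $\|a^\ep(t)\|$ and $\|B^\ep(t)\|_{HS}$ are at most $2L\|Z_t\|_\infty$ and tend to $0$ with $\ep$. So the Lipschitz dependence \eqref{lip} on the forcing term, the maximal inequality \eqref{max} and dominated convergence give
$$\|X^\ep-X-\ep Z\|_2^2\le C\ep^2\,\E\int_0^T\big(\|a^\ep(t)\|^2+\|B^\ep(t)\|_{HS}^2\big)\dd t=o(\ep^2).$$
Since $Z_T=0$ and $f$ is Lipschitz,
\begin{equation}\label{meet}
f(X^\ep_T)=f(X_T)+o(\ep)\quad\text{in }L^2(\PP).
\end{equation}

Put $I^\ep=\int_0^T\la\sigma^{-1}(X^\ep(t))g(t),\dd W(t)\ra$. By \eqref{lip}, $X^\ep\to X$ in every $\HH_r$. Moreover,
\begin{align*}
\|\sigma^{-1}(x)-\sigma^{-1}(y)\|&=\|\sigma^{-1}(x)\{\sigma(y)-\sigma(x)\}\sigma^{-1}(y)\|\\
&\le c^2L(1+\|x\|^q)(1+\|y\|^q)\|x-y\|.
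\end{align*}
Thus $I^\ep\to I^0$ in $L^2(\PP)$, by It\^o's isometry and H\"older's inequality. Now Lemma \ref{L1} and \eqref{meet} yield
\begin{align*}
P_Tf(\xi+\ep\eta)&=\E[f(X_T^\ep)(1+\ep I^\ep)]+O(\ep^2)\\
&=P_Tf(\xi)+\ep\,\E[f(X_T)I^0]+o(\ep).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here \eqref{growth} is trivial and $\nabla\sigma=0$. The process $g(t)=\nabla_{\Upsilon_t}F(X_t)-u'(t)\e^{tA}\eta(0)$ is bounded, hence a control. Since
$$\Upsilon(t)=\e^{tA}\eta(0)+\int_0^t\e^{(t-s)A}u'(s)\e^{sA}\eta(0)\,\dd s,$$
$\Upsilon$ solves \eqref{lin}. As $\Upsilon_T=0$, Lemma \ref{L2} gives \eqref{add}.
\end{proof}

We turn to multiplicative noise. On compact subintervals of $[0,S)$ the function $1/u$ is bounded, so Theorem \ref{TA} gives a unique solution $Z$ of \eqref{Z} on $[0,S)$. One estimate controls both its limit at $S$ and the size of $Z/u$. As $u'(S)>-2$ and $u>0$ on $[0,S)$, we can fix $\delta>0$ and $K\ge0$ such that
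\begin{equation}\label{u}
2+u'\ge2\delta-Ku\quad\text{on }[0,S].
\end{equation}

\begin{lem}\label{L3}
Under the hypotheses of Theorem {\rm\ref{T2}}, let
$$V(t)=\frac{\|Z(t)\|^2}{u(t)}+\delta\int_0^t\frac{\|Z(s)\|^2}{u(s)^2}\dd s,\qquad t\in[0,S).$$
For each $r\ge2$ there is a constant $C$, depending only on $r,L,\delta,K$ and upper bounds for $S$ and $\max u$, such that
$$\E\sup_{t\in[0,S)}V(t)^r\le C\big(V(0)+\|\eta\|_\infty^2\big)^r.$$
\end{lem}

\begin{proof}
Put $y=\|Z\|/u$ and $\bar V(t)=\sup_{s\in[0,t]}V(s)$. By It\^o's inequality \eqref{ito}, then \eqref{u} and $u(t)y(t)\le\|Z_t\|_\infty$,
\begin{align*}
\dd V(t)&\le\big\{(2L+L^2)\|Z_t\|_\infty\, y(t)-(2+u'(t)-\delta)y(t)^2\big\}\dd t+\dd N(t)\\
&\le\big\{(2L+L^2+K)\|Z_t\|_\infty\, y(t)-\delta y(t)^2\big\}\dd t+\dd N(t)\\
&\le C\|Z_t\|_\infty^2\dd t+\dd N(t),
\end{align*}
where $\dd N(t)=\frac2{u(t)}\la Z(t),\nabla_{Z(t)}\sigma(X(t))\dd W(t)\ra$. We also have
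$$\|Z_t\|_\infty^2\le\|\eta\|_\infty^2+\bar V(t)\max u,\qquad \dd\la N\ra(t)\le4L^2V(t)^2\dd t.$$
Let $\rho_n=\inf\{t:V(t)\ge n\}$. By the Burkholder--Davis--Gundy and H\"older inequalities, the bounded function $\phi(t)=\E\bar V(t\wedge\rho_n)^r$ satisfies
$$\phi(t)\le C\big(V(0)+\|\eta\|_\infty^2\big)^r+C\int_0^t\phi(s)\dd s,\qquad t<S.$$
Apply Gronwall's lemma, and let $n\to\infty$ and $t\uparrow S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) By Lemma \ref{L3}, $V$ is almost surely bounded. Hence $\|Z(t)\|^2\le u(t)V(t)\to0$ as $t\uparrow S$, and $Z/u$ is integrable on $[0,S)$. Extend $Z$ by zero to $[S,\infty)$. The mild form of \eqref{Z} holds at $t=S$ by continuity. It holds for $t>S$ because the integrands vanish after $S$, so that its right side is $\e^{(t-S)A}Z(S)=0$.

Any other solution agrees with $Z$ before time $S$. The difference $\Delta$ therefore solves $\dd\Delta=A\Delta\,\dd t+\nabla_\Delta\sigma(X)\dd W$ with $\Delta_0=0$, and vanishes by Theorem \ref{TA}.

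(2) By Lemma \ref{L3} and (A2),
\begin{equation}\label{g}
g(t)=\frac{Z(t)}{u(t)}1_{[0,S)}(t)+\nabla_{Z_t}F(X_t)1_{[S,T]}(t)
\end{equation}
is a control. With this $g$, equation \eqref{Z} on $[0,T]$ is \eqref{lin}, and $Z_T=0$ by (1). Lemma \ref{L2} gives \eqref{mult}.
\end{proof}

\paragraph{Remark 2.1.} In view of the example $(S-t)^+$, one might read the hypothesis of \cite{BWY} as allowing any $u\in C^1([0,S])$, positive on $[0,S)$, with $u(S)=0$ and $\theta_p>0$. If $p\ge2$, this implies $u'(S)>-2$, and Theorem \ref{T2} applies. If $p<2$, it allows $u'(S)\le-2$.

In that case assertion (1) remains true. Choose $\gamma\in(0,1)$ with $2+\gamma u'\ge1$, and take $V=\|Z\|^2/u^\gamma$. Then
$$\dd V\le u^{1-\gamma}\{(2L+L^2)\|Z_t\|_\infty\, y-y^2\}\dd t+\dd N,\qquad \dd\la N\ra\le4L^2V^2\dd t,$$
so $V$ is almost surely bounded, as in Lemma \ref{L3}. Thus $Z(t)\to0$, and $\|Z(t)\|/u(t)=O((S-t)^{\gamma/2-1})$ is integrable. The proof of (1) used nothing else.

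Formula \eqref{mult}, however, may then have no meaning. For $H=\mathbb R$, $A=0$, $F=0$, $\sigma=1$ and $u(t)=2(S-t)$, one finds $Z(t)=\eta(0)\sqrt{1-t/S}$. If $\eta(0)\ne0$, then $Z/u\notin L^2(0,S)$ and the stochastic integral does not exist. So the bound $-2$ in Theorem \ref{T2} cannot be lowered.

\section{Gradient Estimate}

Lemma \ref{L3} also has the right dependence on $T-\tau$ to recover the gradient bound of \cite[Section 3]{BWY}.

\begin{thm}
Suppose that {\rm(A1)--(A4)} hold and $\sigma^{-1}$ is bounded on $H$. For each $p>1$ there is a constant $C$ such that
$$|\nabla_\eta P_Tf(\xi)|\le\frac{C\|\eta\|_\infty}{\sqrt{1\wedge(T-\tau)}}\,(P_T|f|^p)^{1/p}(\xi)$$
for all $T>\tau$, all $\xi,\eta\in\CC$ and all bounded Lipschitz $f$.
\end{thm}

\begin{proof}
Let $S_0=1\wedge(T-\tau)$. Define $Z$ and $g$ by \eqref{Z} and \eqref{g}, with $S_0$ in place of $S$ and $u(t)=S_0-t$. Then $Z$ solves \eqref{lin} and $Z_T=0$, so Lemma \ref{L2} applies. Also, $g$ vanishes after time $S_0+\tau$. Since \eqref{u} holds with $\delta=\frac12$ and $K=0$, Lemma \ref{L3} gives
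$$\E\Big(\int_0^T\|g(t)\|^2\dd t\Big)^r\le C\,\frac{\|\eta\|_\infty^{2r}}{S_0^r},\qquad r\ge2,$$
with $C$ depending only on $r,L,\tau$. It remains to apply the H\"older and Burkholder--Davis--Gundy inequalities to the formula of Lemma \ref{L2}.
\end{proof}

\appendix
\section{Appendix}

Besides elementary It\^o calculus, we have used the following standard facts. All integrands are progressively measurable, $T>0$ is arbitrary, and $r\ge2$.

\medskip\noindent(a) \emph{Maximal inequality} \cite{T,HS}. Under (A1), if $\int_0^T\|B(s)\|_{HS}^2\dd s<\infty$ a.s., the stochastic convolution of $B$ has a continuous version, and
\begin{equation}\label{max}
\E\sup_{t\le T}\Big\|\int_0^t\e^{(t-s)A}B(s)\dd W(s)\Big\|^r\le C_r\,\E\Big(\int_0^T\|B(s)\|_{HS}^2\dd s\Big)^{r/2}.
\end{equation}

\noindent(b) \emph{Gaussian convolution} \cite[Chapter 5]{DZ}. Under (A4), the process $W_A(t)=\int_0^t\e^{(t-s)A}\sigma(0)\dd W(s)$ has a continuous version. By Fernique's theorem, $\sup_{t\le T}\|W_A(t)\|$ has finite moments of all orders.

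\medskip\noindent(c) \emph{Girsanov's theorem} \cite[Chapter 10]{DZ}. If $\int_0^T\|k(s)\|^2\dd s$ is bounded, then $R=\exp(\int_0^T\la k,\dd W\ra-\frac12\int_0^T\|k\|^2\dd s)$ has mean one, and $W-\int_0^\cdot k\,\dd s$ is a cylindrical Wiener process on $[0,T]$ under $R\PP$.

\medskip\noindent(d) \emph{It\^o's inequality.} Under (A1), let $\dd Y=(AY+b)\dd t+B\,\dd W$ in the mild sense, with $\int_0^T(\|b\|+\|B\|_{HS}^2)\dd s<\infty$ a.s. Then, in integrated form over every subinterval,
\begin{equation}\label{ito}
\dd\|Y\|^2\le\{2\la Y,b\ra+\|B\|_{HS}^2\}\dd t+2\la Y,B\,\dd W\ra.
\end{equation}
Indeed, with $J_n=n(n-A)^{-1}$, the process $J_nY$ is a strong solution with data $J_nb$ and $J_nB$. It satisfies \eqref{ito} by It\^o's formula and $\la x,Ax\ra\le0$. The contractions $J_n$ converge strongly to the identity, so one can let $n\to\infty$.

\medskip
Finally we give the well-posedness argument. Let $b:[0,T]\times\Omega\times\CC\to H$ and $B:[0,T]\times\Omega\times H\to\LL_{HS}(H)$ be progressively measurable and uniformly Lipschitz in the last variable, with $b(\cdot,0)$ and $B(\cdot,0)$ bounded. Set $\KK(Y)=0$ on $[-\tau,0]$ and
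$$\KK(Y)(t)=\int_0^t\e^{(t-s)A}b(s,Y_s)\dd s+\int_0^t\e^{(t-s)A}B(s,Y(s))\dd W(s),\qquad t\in[0,T].$$

\begin{thm}\label{TA}
Assume {\rm(A1)}. For $U\in\HH_r$, the equation $Y=U+\KK(Y)$ has a unique continuous adapted solution $Y^U$. It belongs to $\HH_r$, and
\begin{equation}\label{lip}
\|Y^U-Y^{U'}\|_r\le C\|U-U'\|_r,\qquad U,U'\in\HH_r.
\end{equation}
If $U$ and $U'$ agree up to a stopping time, so do $Y^U$ and $Y^{U'}$.
\end{thm}

\begin{proof}
By \eqref{max} and H\"older's inequality, $\KK$ maps $\HH_r$ into itself. For the same reasons, for continuous adapted $Y,Y'$ and any stopping time $\rho$,
$$\E\sup_{s\le t\wedge\rho}\|\KK(Y)(s)-\KK(Y')(s)\|^r\le C\int_0^t\E\sup_{s\le\theta\wedge\rho}\|Y(s)-Y'(s)\|^r\dd\theta.$$
Take $\rho=T$. For large $\lambda$, the map $\KK$ is then a $\frac12$-contraction in the equivalent norm $\sup_{t\in[0,T]}(\e^{-\lambda t}\E\sup_{s\le t}\|Y(s)\|^r)^{1/r}$. This gives existence and \eqref{lip}. Uniqueness and the last assertion follow from the displayed inequality and Gronwall's lemma, after stopping also when the distance between the two solutions reaches $n$.
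\end{proof}

Equation \eqref{Y}, and with it \eqref{X}, is the case $b=F$, $B=\sigma-\sigma(0)$, $U_0=\zeta$ and
$$U(t)=\e^{tA}\zeta(0)+W_A(t)-\int_0^t\e^{(t-s)A}g(s)\dd s.$$
For \eqref{lin}, take $b(t,\cdot)=\nabla_\cdot F(X_t)$ and $B(t,\cdot)=\nabla_\cdot\sigma(X(t))$, replace $\zeta$ by $\eta$, and omit $W_A$. These coefficients are measurable, being pointwise limits of difference quotients. The solution of \eqref{X} is the limit of Picard iterates whose laws do not depend on the filtered probability space or the Wiener process. It is therefore unique in law, as used in Lemma \ref{L1}.

\end{document}
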